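\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Part}{Part}

\title[Global CR invariants via normal coordinates]
{Global CR invariants of Sasakian $\eta$-Einstein manifolds via normal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of Takeuchi's formulae for Marugame's
global CR invariants and the Burns-Epstein invariant of Sasakian
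$\eta$-Einstein manifolds. In suitable coordinates on the cone, the
renormalized connection form vanishes along a complex curve, and its
curvature is a quartic Taylor coefficient of the defining function. As an
application, we prove that Marugame's invariants are algebraically
independent even on connected CR manifolds.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Fefferman~\cite{F}, a smoothly bounded strictly pseudoconvex
domain in $\C^{n+1}$ is determined up to biholomorphism by the CR structure
of its boundary. It is therefore desirable to have numerical invariants of CR
manifolds, together with examples on which they can be evaluated.

Two sources of such invariants are the renormalized Gauss-Bonnet-Chern
formula, whose boundary term is the Burns-Epstein invariant~\cite{BE,M16}, and
Marugame's integrals of renormalized characteristic forms~\cite{M21}. The
latter include the total $Q'$-curvature and the total
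$\mathcal{I}'$-curvatures. Takeuchi~\cite{T20} evaluated the invariants of
both kinds on all closed Sasakian $\eta$-Einstein manifolds. Our aim is to
derive his formulae from a Taylor expansion of order four.

We begin with Marugame's invariants, normalized as in~\cite{T20}. Let $M$
bound a strictly pseudoconvex domain of dimension $n+1$ with a Fefferman
defining function $\rho$. Put $f=-\log(-\rho)$, and let $\Theta$ be the
curvature of the renormalized connection (Section~\ref{sec:connection}). For
an invariant polynomial $\Phi$ on $\mathfrak{gl}(n+1,\C)$ of degree at most
$n$, not necessarily homogeneous, set
\begin{equation}\label{eq:def}
 \scrI_\Phi(M)
 =-\sum_{m=0}^{n}\lp\int_{\rho<-\epsilon}
 \frac{df\wedge d^cf}{2\pi}\wedge\Bigl(\frac{dd^cf}{2\pi}\Bigr)^{n-m}
 \wedge\Phi\Bigl(\frac{i}{2\pi}\Theta\Bigr),
\end{equation}
where $\lp$ is the coefficient of $\log\epsilon$ as $\epsilon\to+0$. This
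number depends only on the CR structure of $M$
\cite[Theorem 1.1 and Proposition 4.9]{M21}. Only a collar of $M$ contributes
to it. For a Sasakian manifold we take this collar in the cone, as
in~\cite{T20}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{T20}}]\label{thm:main}
Suppose that $(S,T^{1,0}S,\eta)$ is a closed Sasakian $\eta$-Einstein manifold
of dimension $2n+1$ whose Einstein constant is $(n+1)\lambda$, $\lambda\in\R$.
Let $\Xi_\alpha{}^\beta=S_\alpha{}^\beta{}_{\gamma\bar\delta}\,
\theta^\gamma\wedge\theta^{\bar\delta}$, where
$S_{\alpha\bar\beta\gamma\bar\delta}$ is the Chern tensor. Then, for every
$\Phi$ as above,
\[
 \scrI_\Phi(S)=\sum_{m=0}^{n}\int_S
 \Bigl(-\frac{\lambda}{2\pi}\eta\Bigr)\wedge
 \Bigl(-\frac{\lambda}{2\pi}d\eta\Bigr)^{n-m}\wedge
 \Phi'\Bigl(\frac{i}{2\pi}\Xi\Bigr),
\]
where $\Phi'(A)=\Phi(A\oplus0)$ for an $n\times n$ matrix $A$.
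\end{theorem}

The substance of the theorem is the identity $\Theta=\Xi\oplus0$. The proof
in~\cite{T20} starts from the Fefferman defining function found
in~\cite{T18} and determines its Graham-Lee connection~\cite{GL}. It then
applies Marugame's expression of the renormalized connection in terms of the
Graham-Lee connection~\cite[Proposition 3.5]{M16}, and computes the four
blocks of $\Theta$ from the structure equations. The Graham-Lee connection is
used again in~\cite{T22}, while S.~Matsumoto's recent computation for circle
bundles~\cite{Ma} is based on the ambient construction of~\cite{T18}.

Our proof needs none of these tools. The Christoffel symbols of the
renormalized connection are linear in the derivatives $\rho_{ac}$ and
$\rho_{ac\bar d}$ (Lemma~\ref{lem:symbols}), so they vanish when $\rho$ is a
Hermitian quadric. After one explicit substitution, Takeuchi's defining
function is a Hermitian quadric plus a quartic term given by the Chern tensor,
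up to an error of order five along a complex curve. On that curve the
connection form is zero, and a single differentiation gives $\Theta$. The
Fefferman condition is not an input: it follows by taking the trace.

The coordinates themselves are of a classical kind. Normal coordinates for a
K\"ahler potential are due to Bochner~\cite{B}, the description of the Chern
tensor as a quartic coefficient to Chern and Moser~\cite{CM}, and its
identification with the Bochner tensor to Webster~\cite{W}. Exponential
substitutions like ours occur in Stanton's work on rigid
hypersurfaces~\cite{St}; see also~\cite[Sections 2 and 4]{KSS}. Our
contribution is to apply them to the renormalized connection, away from the
boundary. The choice of $\rho$ is from~\cite{T18}, and the final radial
integration is the same as in~\cite{T20}.

The same coordinates give the formula for the Burns-Epstein invariant $\mu$.

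\begin{theorem}[\cite{T20}]\label{thm:BE}
For $S$ as in Theorem~\ref{thm:main}, with Tanaka-Webster curvature form
$\Omega$,
\[
 \mu(S)=\sum_{m=0}^{n}\int_S
 \Bigl(-\frac{\lambda}{2\pi}\eta\Bigr)\wedge
 \Bigl(-\frac{\lambda}{2\pi}d\eta\Bigr)^{n-m}\wedge
 c_m\Bigl(\frac{i}{2\pi}\Omega\Bigr).
\]
\end{theorem}

We next turn to circle bundles. Write $\Part(n)$ for the set of tuples
$\varsigma=(\varsigma_1,\dots,\varsigma_n)$ of non-negative integers with
$\sum k\varsigma_k=n$. Put $\ch_k(A)=\tr A^k/k!$, and let $\scrI_\varsigma$ be
the invariant $\scrI_\Phi$ for $\Phi=\prod_{k=2}^n\ch_k^{\varsigma_k}$.

\begin{corollary}[\cite{T20}]\label{cor:circle}
Let $S$ be the unit circle bundle of a Hermitian holomorphic line bundle
$(L,h)$ over a closed complex $n$-fold $Y$. Assume that $\omega=dd^c\log h$ is
K\"ahler-Einstein with Einstein constant $(n+1)\lambda$. Put
$b_1=\lambda c_1(L)$, and for $k\ge2$ let $b_k$ be the component of
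$e^{\lambda c_1(L)}\ch(T^{1,0}Y\oplus\C)$ in $H^{2k}(Y;\R)$. Then
\[
 \scrI_\varsigma(S)=-\lambda\int_Y\prod_{k=1}^n b_k^{\varsigma_k},
 \qquad
 \mu(S)=-\lambda\sum_{m=0}^n\int_Y b_1^{n-m}c_m(T^{1,0}Y).
\]
\end{corollary}

Finally, we prove the independence theorem of~\cite{T20} with connected
examples. For $n\ge4$ this requires a larger family than the one used there;
see Section~\ref{sec:remarks}.

\begin{theorem}\label{thm:indep}
No non-zero complex polynomial in the invariants
$(\scrI_\varsigma)_{\varsigma\in\Part(n)}$ vanishes on all connected circle
bundles as in Corollary~\ref{cor:circle}.
\end{theorem}

Sections~\ref{sec:Sasaki} and~\ref{sec:connection} set up normal coordinates
and the renormalized connection, and Section~\ref{sec:main} proves
Theorem~\ref{thm:main}. The later sections are not needed for that proof.
Section~\ref{sec:BE} treats the Burns-Epstein invariant,
Section~\ref{sec:circle} treats circle bundles, and Section~\ref{sec:remarks}
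contains two remarks.

\medskip
\noindent\emph{Notation.}
Greek indices take the values $1,\dots,n$, and the indices $a,b,c,d$ take the
additional value $\infty$. Repeated indices are summed, and indices attached
to a function denote partial derivatives. We set $d^c=(i/2)(\delb-\del)$ and
orient $S$ by $\eta\wedge(d\eta)^n$. The integral of a form of mixed degree
means that of its top-degree part.

\section{Sasakian geometry}\label{sec:Sasaki}

\subsection{Tanaka-Webster curvature}

Let $(S,T^{1,0}S,\eta)$ be a Sasakian manifold, that is, a strictly
pseudoconvex pseudo-Hermitian manifold whose Tanaka-Webster torsion is zero;
see~\cite{BG} for background. Let $\xi$ be the Reeb field, $(Z_\alpha)$ a
frame of $T^{1,0}S$, and $(\eta,\theta^\alpha,\theta^{\bar\alpha})$ the coframe
dual to $(\xi,Z_\alpha,Z_{\bar\alpha})$. Then
$d\eta=i\,l_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}$, and the
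Tanaka-Webster connection forms are the unique solution of
\begin{equation}\label{eq:TW}
 d\theta^\beta=\theta^\alpha\wedge\omega_\alpha{}^\beta,\qquad
 dl_{\alpha\bar\beta}=\omega_\alpha{}^\gamma l_{\gamma\bar\beta}
 +l_{\alpha\bar\gamma}\,\overline{\omega_\beta{}^\gamma}.
\end{equation}
Their curvature is $\Omega_\alpha{}^\beta
=R_\alpha{}^\beta{}_{\gamma\bar\delta}\theta^\gamma\wedge\theta^{\bar\delta}$,
and the Chern tensor is the totally trace-free part of $R$. In particular,
$\tr\Xi=0$. The $\eta$-Einstein condition reads
$R_\alpha{}^\alpha{}_{\gamma\bar\delta}=(n+1)\lambda l_{\gamma\bar\delta}$.
Under this condition,
\begin{equation}\label{eq:Chern}
 S_{\alpha\bar\beta\gamma\bar\delta}=R_{\alpha\bar\beta\gamma\bar\delta}
 -\lambda(l_{\alpha\bar\beta}l_{\gamma\bar\delta}
 +l_{\alpha\bar\delta}l_{\gamma\bar\beta}).
\end{equation}

\subsection{Normal coordinates on the cone}

The cone $C(S)=\R_+\times S$, with radial coordinate $r$, is a complex
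manifold with
\[
 T^{1,0}C(S)=T^{1,0}S\oplus\C V,\qquad V=\tfrac12(r\del_r-i\xi).
\]
The field $V$ is holomorphic, since dilations preserve the complex structure.
We regard $S$ as the hypersurface $\{r=1\}$, and pull forms on $S$ back to the
cone. The function $u=\log r^2$ satisfies $Vu=1$,
$\del u=\frac12du+i\eta$, and $d^cu=\eta$.

\begin{lemma}\label{lem:normal}
Near any $p\in C(S)$ there are holomorphic coordinates $(z^\alpha,w)$ with
$z(p)=0$ and $V=\del/\del w$ such that $\theta^\alpha=dz^\alpha$ is a coframe
as above and
\[
 u=w+\bar w+\phi(z),\qquad
 \phi(z)=|z|^2-\tfrac14R_{\alpha\bar\beta\gamma\bar\delta}(0)\,
 z^\alpha\bar z^\beta z^\gamma\bar z^\delta+O(|z|^5).
\]
\end{lemma}

\begin{proof}
Straighten $V$ to $\del/\del w$, with $z(p)=0$. Since $Vu=\bar Vu=1$, we have
$u=w+\bar w+\phi(z)$ for a real function $\phi$. The $z^\alpha$ are
annihilated by $\del_r$ and $\xi$, so we may take $\theta^\alpha=dz^\alpha$,
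and $d\eta=dd^cu$ gives $l_{\alpha\bar\beta}=\phi_{\alpha\bar\beta}$. The
forms $l^{\beta\bar\gamma}\del l_{\alpha\bar\gamma}$ solve \eqref{eq:TW}.
Hence $R$ is the curvature of the K\"ahler metric $\phi_{\alpha\bar\beta}$.

It remains to make the usual K\"ahler normalization up to order four. Absorb
the pluriharmonic Taylor terms of $\phi$ into $w+\bar w$, and arrange
$\phi_{\alpha\bar\beta}(0)=\delta_{\alpha\beta}$ by a linear change of $z$.
The terms of bidegrees $(2,1)$ and $(3,1)$ have the form
$\sum_\beta A^\beta(z)\bar z^\beta$. Taking $z+A(z)$ as the new $z$ removes
them and their conjugates. Only $|z|^2$ and a term of bidegree $(2,2)$ are
left, and then $R_{\alpha\bar\beta\gamma\bar\delta}(0)
=-\phi_{\alpha\bar\beta\gamma\bar\delta}(0)$.
\end{proof}

\section{Renormalized connection}\label{sec:connection}

Let $\rho$ be a defining function of a strictly pseudoconvex domain, negative
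inside, and let $(x^a)$ be holomorphic coordinates. Put $f=-\log|\rho|$ and
$g_{a\bar b}=f_{a\bar b}$. Wherever $\rho\ne0$ and $g$ is non-degenerate, the
\emph{renormalized connection} $\nabla$ of Burns and Epstein~\cite{BE} and its
curvature are defined by
\[
 \theta_a{}^b=g^{b\bar d}\del g_{a\bar d}
 +\frac1\rho(\delta_a^b\rho_c+\delta_c^b\rho_a)\,dx^c,\qquad
 \Theta_a{}^b=d\theta_a{}^b-\theta_a{}^c\wedge\theta_c{}^b.
\]
This connection extends smoothly to the boundary
\cite[Proposition 4.1]{M21}. We call $\rho$ a \emph{Fefferman defining
function} if $dd^c\log\mathcal{J}=dd^cO(\rho^{n+2})$, where
\[
 \mathcal{J}=-\det\begin{pmatrix}\rho&\rho_a\\
 \rho_{\bar b}&\rho_{a\bar b}\end{pmatrix}
 =(-\rho)^{n+2}\det(g_{a\bar b}).
\]
The next lemma is only a rewriting of these definitions.

\begin{lemma}\label{lem:symbols}
We have
\begin{equation}\label{eq:symbols}
 \theta_a{}^bg_{b\bar d}=-\Bigl(\frac{\rho_{ac}}{\rho}\Bigr)_{\bar d}\,dx^c,
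 \qquad
 \tr\Theta=\delb\del\log|\mathcal{J}|.
\end{equation}
\end{lemma}

\begin{proof}
Since $f_a=-\rho_a/\rho$, the coefficient of $dx^c$ in
$\theta_a{}^bg_{b\bar d}$ is
\[
 f_{ac\bar d}-f_cf_{a\bar d}-f_af_{c\bar d}
 =(f_{ac}-f_af_c)_{\bar d}=-(\rho_{ac}/\rho)_{\bar d}.
\]
Moreover,
$\theta_a{}^a=\del\log|\det g|+(n+2)\del\rho/\rho=\del\log|\mathcal{J}|$.
\end{proof}

\section{Marugame's invariants for Sasakian $\eta$-Einstein manifolds}
\label{sec:main}

From now on, $S$ is Sasakian $\eta$-Einstein with Einstein constant
$(n+1)\lambda$. The entire function
\[
 F(t)=\int_0^te^{\lambda s}\,ds=t+\frac{\lambda}{2}t^2+\cdots
\]
satisfies $F'=e^{\lambda t}=1+\lambda F$ and $F(s+t)=F(s)+e^{\lambda s}F(t)$.
We take $\rho=F(u)$ as the defining function of $\{r<1\}$. Given coordinates
as in Lemma~\ref{lem:normal}, we introduce new ones by
\begin{equation}\label{eq:x}
 x^\alpha=e^{\lambda w}z^\alpha,\qquad x^\infty=F(w).
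\end{equation}
We write $x'=(x^1,\dots,x^n)$ and call the curve $\{x'=0\}=\{z=0\}$ the
\emph{axis}. Every point of $C(S)$ lies on the axis of such a chart.

\begin{proposition}\label{prop:key}
In the coordinates \eqref{eq:x}, the forms $\theta_a{}^b$ vanish at every
point of the axis. In the frame $(Z_\alpha,V)$, we have $\Theta=\Xi\oplus0$.
Moreover, $\rho$ is a Fefferman defining function.
\end{proposition}

\begin{proof}
Write $S(z)=S_{\alpha\bar\beta\gamma\bar\delta}(0)
z^\alpha\bar z^\beta z^\gamma\bar z^\delta$. Lemma~\ref{lem:normal} and
\eqref{eq:Chern} give
\[
 F(\phi)=\phi+\tfrac{\lambda}{2}|z|^4+O(|z|^5)=|z|^2-\tfrac14S(z)+O(|z|^5).
\]
Since $\rho=F(w)+e^{\lambda w}F(\bar w)+|e^{\lambda w}|^2F(\phi)$ and
$e^{\lambda w}=1+\lambda x^\infty$, it follows that
\begin{equation}\label{eq:expansion}
 \rho=x^\infty+\bar x^\infty+\lambda|x^\infty|^2+|x'|^2
 -\frac{S(x')}{4|e^{\lambda w}|^2}+O(|x'|^5).
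\end{equation}

Consider first the points with $\rho\ne0$. On the axis we have
$|\rho_\infty|^2=1+\lambda\rho$, so
$g_{a\bar b}=-\rho_{a\bar b}/\rho+\rho_a\rho_{\bar b}/\rho^2$ is the
non-degenerate diagonal matrix with entries $-1/\rho,\dots,-1/\rho,1/\rho^2$.
By \eqref{eq:expansion}, all the derivatives $\rho_{ac}$ and $\rho_{ac\bar d}$
are $O(|x'|^2)$, with the exception of
\[
 \rho_{\alpha\gamma\bar\beta}
 =-|e^{\lambda w}|^{-2}S_{\alpha\bar\beta\gamma\bar\delta}(0)\,\bar x^\delta
 +O(|x'|^2).
\]
Thus \eqref{eq:symbols} yields
\[
 \theta_\alpha{}^\beta
 =-|e^{\lambda w}|^{-2}S_\alpha{}^\beta{}_{\gamma\bar\delta}(0)\,
 \bar x^\delta\,dx^\gamma+O(|x'|^2),
\]
and all the other $\theta_a{}^b$ are $O(|x'|^2)$. On the axis, therefore,
$\theta_a{}^b=0$ and $\Theta_a{}^b=d\theta_a{}^b$. As
$dx^\gamma=e^{\lambda w}\theta^\gamma$ there, this says that
$\Theta=\Xi\oplus0$ in the frame $(\del/\del x^a)$. On the axis this frame is
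$e^{-\lambda w}(Z_\alpha,V)$, and a common scalar factor does not change the
matrix of $\Theta$.

Both statements extend to $\{\rho=0\}$ by continuity. Finally,
$\tr\Theta=\tr\Xi=0$, so $\log|\mathcal{J}|$ is pluriharmonic by
\eqref{eq:symbols}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:key}, we may use $\rho=F(u)$ in \eqref{eq:def}, and
$\Phi(\frac{i}{2\pi}\Theta)=\Phi'(\frac{i}{2\pi}\Xi)$. From
$d\rho=(1+\lambda\rho)\,du$ we get
\[
 df=-\frac{d\rho}{\rho},\qquad
 d^cf=\Bigl(-\lambda-\frac1\rho\Bigr)\eta,\qquad
 dd^cf\equiv\Bigl(-\lambda-\frac1\rho\Bigr)d\eta\pmod{d\rho}.
\]
Hence the $m$-th summand of \eqref{eq:def}, with its sign, is
\[
 \biggl(\lp\int_{\rho_0}^{-\epsilon}
 \Bigl(-\lambda-\frac1\rho\Bigr)^{n-m+1}\frac{d\rho}{\rho}\biggr)
 \int_S\frac{\eta}{2\pi}\wedge\Bigl(\frac{d\eta}{2\pi}\Bigr)^{n-m}
 \wedge\Phi'\Bigl(\frac{i}{2\pi}\Xi\Bigr),
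\]
where $\rho_0<0$ is fixed. The first factor is the coefficient of
$d\rho/\rho$, namely $(-\lambda)^{n-m+1}$. Summing over $m$ proves the
theorem.
\end{proof}

\section{Burns-Epstein invariant via normal coordinates}\label{sec:BE}

For a Fefferman defining function $\rho$, choose a frame $(Z_\alpha)$ of
$\ker\del\rho$. Let $Z_\infty$ be the $(1,0)$-vector field with
$Z_\infty\rho=1$ that is $\del\delb\rho$-orthogonal to $\ker\del\rho$. In this
section, $\theta_a{}^b$ and $\Theta_a{}^b$ refer to the frame
$(Z_\alpha,Z_\infty)$. The Burns-Epstein invariant is defined by an explicit
transgression form (\cite[Theorem 4.6]{M16}, \cite[Section 6]{T20}).
Collecting terms into a determinant, as in~\cite{T20}, the definition reads
\begin{equation}\label{eq:mu}
 \mu(M)=\Bigl(\frac{i}{2\pi}\Bigr)^{n+1}\int_M
 \Bigl[\theta_\infty{}^\infty\wedge
 \det\bigl(\Theta_\alpha{}^\beta
 +\theta_\alpha{}^\infty\wedge\theta_\infty{}^\beta\bigr)-\Psi\Bigr],
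\end{equation}
where every term of the form $\Psi$ has a factor $\Theta_\alpha{}^\infty$.

In the coordinates \eqref{eq:x}, we have
$V=\del/\del x^\infty+\lambda x^a\,\del/\del x^a$. Since $\nabla$ is ordinary
differentiation on the axis, we obtain the identity
\begin{equation}\label{eq:V}
 \nabla V=\lambda\id,
\end{equation}
where $\id$ denotes the projection to $T^{1,0}C(S)$.

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Here $\ker\del\rho=T^{1,0}S$. Also $Z_\infty=e^{-\lambda u}V$, because
$V\rho=e^{\lambda u}$ and
$\iota_V\del\delb\rho=\delb(V\rho)=\lambda\delb\rho$. By
Proposition~\ref{prop:key}, $\Theta_\alpha{}^\beta=\Xi_\alpha{}^\beta$ and
$\Psi=0$. Pulling \eqref{eq:V} back to $S$ gives
\[
 \theta_\infty{}^\beta=\lambda\theta^\beta,\qquad
 \theta_\infty{}^\infty=i\lambda\eta.
\]
At $p\in S$, choose the coordinates with $w(p)=0$. Then
\eqref{eq:expansion} gives, at $p$,
\[
 \theta_\alpha{}^\infty=\del\rho(\nabla Z_\alpha)
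 =-(\nabla\del\rho)(Z_\alpha)=-d\bar x^\alpha
 =-l_{\alpha\bar\gamma}\theta^{\bar\gamma}.
\]
Together with \eqref{eq:Chern}, this shows that
$\Theta_\alpha{}^\beta+\theta_\alpha{}^\infty\wedge\theta_\infty{}^\beta
=\Omega_\alpha{}^\beta+i\lambda\,d\eta\,\delta_\alpha^\beta$. Now substitute
into \eqref{eq:mu} and use $\det(tI+A)=\sum_mt^{n-m}c_m(A)$.
\end{proof}

\section{Circle bundles and algebraic independence}\label{sec:circle}

In the setting of Corollary~\ref{cor:circle}, the cone is $L$ with its zero
section removed, $r^2=h$, and $V$ generates the $\C^*$-action. The forms
$d\eta$ and $\Omega$ are the pullbacks of $\omega$ and of its curvature. The
integral of $\eta$ over a fiber of $S$ is $2\pi$, and
$c_1(L)=-[\omega/2\pi]$.

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
The formula for $\mu$ follows from Theorem~\ref{thm:BE} by integration over
the fibers. The formula for $\scrI_\varsigma$ follows in the same way from
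Theorem~\ref{thm:main}, once we know that $\ch_k(\frac{i}{2\pi}\Theta)$ is the
pullback of a representative of $b_k$ for $k\ge2$.

The bundle $T^{1,0}C(S)$ is the pullback of $E=T^{1,0}C(S)/\C^*$, which is
smoothly isomorphic to $T^{1,0}Y\oplus\C$. On $\{r<1\}$, consider
$\nabla'=\nabla-\lambda\,\del u\otimes\id$. Its curvature is
$\Theta'=\Theta-i\lambda\,d\eta\otimes\id$. A local trivialization of $L$
gives an invariant coordinate frame $(\del/\del z^\alpha,V)$. The connection
matrix of $\nabla'$ in this frame has type $(1,0)$. It is annihilated by $V$,
by \eqref{eq:V} and the symmetry of the Christoffel symbols in
\eqref{eq:symbols}. Since $\Theta'$ is annihilated by $V$ and $\bar V$ as
well, this matrix is a pullback from $Y$. So $\nabla'$ descends to $E$, and
the claim follows from Chern-Weil theory and
$\frac{i}{2\pi}\Theta=\frac{i}{2\pi}\Theta'-\frac{\lambda}{2\pi}\omega\otimes\id$.
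\end{proof}

As in~\cite{M21,T20}, we test the invariants on complete intersections of
large degree. We take these in a blow-up of projective space, which supplies
enough parameters.

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $Y$ be a connected projective $n$-fold with ample canonical bundle. By the
Aubin-Yau theorem~\cite{A,Y}, $L=K_Y^{-1}$ has a metric as in
Corollary~\ref{cor:circle} with $\lambda=-1/(n+1)$. Then $b_1=\lambda\ch_1(Y)$,
and for $k\ge2$ the difference $b_k-\ch_k(Y)$ is a universal polynomial in
$\ch_1(Y),\dots,\ch_{k-1}(Y)$. Hence the numbers $\scrI_\varsigma(S)$ are
obtained from the Chern numbers
$s_\varsigma(Y)=\int_Y\prod_k(k!\ch_k(Y))^{\varsigma_k}$ by a fixed invertible
linear map. It is enough to rule out a relation $P(s_\varsigma(Y))=0$ with
$P\ne0$, valid for all such $Y$. Suppose that there is one, and let $P_0$ be
the homogeneous part of $P$ of highest degree.

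Put $N=\#\Part(n)$, and let $X$ be the blow-up of $\C\mathbb{P}^{2n}$ at $N$
points, with exceptional divisors $E_1,\dots,E_N$. For $y\in\C^n$ and
$D=(D_1,\dots,D_n)\in H^2(X;\C)^n$, set
\[
 q_\varsigma(y)=y_1\cdots y_n\prod_{k=1}^n
 \bigl(-y_1^k-\dots-y_n^k\bigr)^{\varsigma_k},\qquad
 G_\varsigma(D)=\int_Xq_\varsigma(D).
\]
If the $D_j$ are ample divisors and $t$ is a large integer, general members of
$|tD_1|,\dots,|tD_n|$ cut out a connected smooth $n$-fold $Y_t$ with ample
canonical bundle, by Bertini's theorem and adjunction. The class
$k!\ch_k(Y_t)$ is the restriction of $k!\ch_k(X)-t^k\sum_jD_j^k$. Thus
\[
 s_\varsigma(Y_t)=t^{2n}G_\varsigma(D)+O(t^{2n-1}),
\]
and letting $t\to\infty$ gives $P_0(G(D))=0$. Ample classes are the integral
points of a non-empty open cone in $H^2(X;\R)$, so they are Zariski dense in
$H^2(X;\C)$. Therefore $P_0\circ G$ vanishes identically.

On the other hand, the $q_\varsigma$ are linearly independent, because the
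first $n$ power sums in $n$ variables are algebraically independent. Choose
$y^{(1)},\dots,y^{(N)}\in\C^n$ such that the vectors
$q(y^{(\nu)})=(q_\varsigma(y^{(\nu)}))_\varsigma$ form a basis of $\C^N$. For
$a_1,\dots,a_N\in\C$, take $D_j=\sum_\nu a_\nu y^{(\nu)}_jE_\nu$. The $E_\nu$
are disjoint and $\int_XE_\nu^{2n}=-1$, so
\[
 G(D)=-\sum_{\nu=1}^Na_\nu^{2n}\,q(y^{(\nu)}).
\]
Hence $G$ maps onto $\C^N$, and $P_0=0$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The computation in Proposition~\ref{prop:key} applies to any Sasakian manifold
and any real $\lambda$, provided that $S_{\alpha\bar\beta\gamma\bar\delta}$ is
replaced by the right-hand side of \eqref{eq:Chern}. The Einstein condition
serves only to make this tensor trace-free, which is what makes $F(u)$ a
Fefferman defining function.

We also comment on the examples in Theorem~\ref{thm:indep}. The argument in
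the arXiv version of~\cite{T20} uses complete intersections in
$\C\mathbb{P}^{2n}$, on which the $\scrI_\varsigma$ are polynomials in the $n$
degrees. It shows that the $\scrI_\varsigma$ are linearly independent. Since
they are additive under disjoint union, algebraic independence follows if
disconnected manifolds are admitted. For $n\ge4$, however, $\#\Part(n)>n$, so
the invariants do satisfy a polynomial relation on that family. This is why we
have replaced $\C\mathbb{P}^{2n}$ by its blow-up.

\begin{thebibliography}{CM74}

\bibitem[Au78]{A}
T.~Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es
k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) \textbf{102} (1978), 63--95.

\bibitem[Bo47]{B}
S.~Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc.
\textbf{53} (1947), 179--195.

\bibitem[BG08]{BG}
C.~P. Boyer and K.~Galicki, \emph{Sasakian geometry}, Oxford University Press,
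Oxford, 2008.

\bibitem[BE90]{BE}
D.~Burns and C.~L. Epstein, \emph{Characteristic numbers of bounded domains},
Acta Math. \textbf{164} (1990), 29--71.

\bibitem[CM74]{CM}
S.~S. Chern and J.~K. Moser, \emph{Real hypersurfaces in complex manifolds},
Acta Math. \textbf{133} (1974), 219--271.

\bibitem[Fe74]{F}
C.~Fefferman, \emph{The Bergman kernel and biholomorphic mappings of
pseudoconvex domains}, Invent. Math. \textbf{26} (1974), 1--65.

\bibitem[GL88]{GL}
C.~R. Graham and J.~M. Lee, \emph{Smooth solutions of degenerate Laplacians on
strictly pseudoconvex domains}, Duke Math. J. \textbf{57} (1988), 697--720.

\bibitem[KSS26]{KSS}
M.~Kol\'a\v{r}, G.~Schmalz, and D.~Sykes, \emph{Canonical Bochner-K\"ahler
potentials via the Sasaki-K\"ahler correspondence}, arXiv:2609.03791.

\bibitem[Mar16]{M16}
T.~Marugame, \emph{Renormalized Chern-Gauss-Bonnet formula for complete
K\"ahler-Einstein metrics}, Amer. J. Math. \textbf{138} (2016), 1067--1094.

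\bibitem[Mar21]{M21}
T.~Marugame, \emph{Renormalized characteristic forms of the Cheng-Yau metric
and global CR invariants}, Adv. Math. \textbf{377} (2021), 107468.

\bibitem[Mat26]{Ma}
S.~Matsumoto, \emph{Secondary characteristic classes in CR geometry},
arXiv:2608.01859.

\bibitem[St91]{St}
N.~K. Stanton, \emph{A normal form for rigid hypersurfaces in $\C^2$},
Amer. J. Math. \textbf{113} (1991), 877--910.

\bibitem[Ta18]{T18}
Y.~Takeuchi, \emph{Ambient constructions for Sasakian $\eta$-Einstein
manifolds}, Adv. Math. \textbf{328} (2018), 82--111.

\bibitem[Ta20]{T20}
Y.~Takeuchi, \emph{Formulae of some global CR invariants for Sasakian
$\eta$-Einstein manifolds}, arXiv:2003.10779.

\bibitem[Ta22]{T22}
Y.~Takeuchi, \emph{Generalizations of the $Q$-prime curvature via renormalized
characteristic forms}, arXiv:2210.05855.

\bibitem[We77]{W}
S.~M. Webster, \emph{On the pseudo-conformal geometry of a K\"ahler manifold},
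Math. Z. \textbf{157} (1977), 265--270.

\bibitem[Ya78]{Y}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the
complex Monge-Amp\`ere equation. I}, Comm. Pure Appl. Math. \textbf{31}
(1978), 339--411.

\end{thebibliography}

\end{document}
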